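\documentclass[oneside]{scrartcl}
\setkomafont{sectioning}{\bfseries}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,natbib,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\orho}{\overline\rho}
\newcommand{\oD}{\overline D}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{An elementary proof of sup-norm adaptive simultaneous drift estimation for ergodic diffusions}
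\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit adaptive estimation of the drift and the invariant density of a continuously observed scalar ergodic diffusion.
Aeckerle-Willems and Strauch showed that a Lepski-type bandwidth attains the minimax sup-norm rate for the drift on the whole real line, and that one bandwidth can at the same time yield a Donsker theorem for the density estimator.
Their argument rests on uniform concentration inequalities obtained by localised generic chaining.
We prove the same theorems, for the same estimators, starting from tail bounds at single points.
A level-crossing inequality extends these bounds to the whole line, and the analysis of both selection rules is then deterministic.
The proof also gives an explicit threshold constant.
\end{abstract}

\section{Introduction}
Ergodic diffusions are among the basic models of nonparametric statistics for dependent data, and the continuously observed scalar diffusion is the case against which other sampling schemes are measured.
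For this model, \citet{as18b}, hereafter [AS], constructed a data-driven drift estimator whose weighted sup-norm risk over the real line has the minimax order, even if the drift is unbounded.
They also showed that a single bandwidth can achieve this and give a Donsker theorem for the kernel density estimator.
We give a short, self-contained proof of both results, which are Theorems 13 and 15 in [AS].
The estimators, the selection rules and the statements are theirs. Our contribution is the proof.

The classical theory for pointwise and quadratic loss is presented in \citet{kut04}.
Adaptive drift estimation goes back to \citet{spok00} for pointwise loss and to \citet{dal05} for a weighted $L^2$ loss.
Uniform central limit theorems for diffusion local time are due to \citet{kut98} and \citet{vv05}.
The selection rules in [AS] follow the method of \citet{lep90}, in the form that \citet{gn09} developed for estimating a density and its distribution function from independent data.

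The probabilistic input of [AS] comes from the companion paper \citet{as18a}.
There, generic chaining is carried out for local time, for additive functionals and for stochastic integrals.
It requires entropy bounds, the sharp growth of the Burkholder--Davis--Gundy constants and a localisation of the function class.
Parts of this argument are reopened in [AS] to identify the threshold constant.
Later work on nonreversible multivariate diffusions \citep{as22} and on jump diffusions \citep{dex23} also proceeds through uniform moment bounds for empirical processes.

We avoid this theory by using
\begin{equation}\label{eq:cross}
\E\big[(\|Y\|_\infty-a)_+\big]\ \le\ \int_\R \P(|Y(x)|>a)^{1/2}\,\E\big[Y'(x)^2\big]^{1/2}\d x ,
\end{equation}
where $Y$ is the stochastic error of a kernel estimator.
At the level $a$ required for the optimal rate, the probability on the right is a large negative power of the observation time $t$.
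Hence the crudest polynomial bound on $Y'$ suffices, and the decay of the invariant density makes the integral converge.
Inequality \eqref{eq:cross} is an elementary relative of Rice's upcrossing bound \citep[see][]{aw09} and is not new in itself.
Here it replaces the entropy bounds, the chaining and the localisation all at once.

\subsection*{Framework and organisation of the paper}
We observe $(X_s)_{0\le s\le t}$, where $X$ is the stationary solution of
\[
\mathrm dX_s\ =\ b(X_s)\d s+\mathrm dW_s
\]
and $W$ is a standard Brownian motion. As in the theorems of [AS], the diffusion coefficient equals one.

\begin{definition}
For $\CC,A,\gamma>0$, let $\Sigma(\CC,A,\gamma)$ consist of the locally Lipschitz functions $b$ with
\[
|b(x)|\le\CC(1+|x|)\quad\text{for all }x,\qquad b(x)\sgn(x)\le-\gamma\quad\text{for }|x|>A.
\]
\end{definition}

For such $b$ the process is ergodic. Its invariant density $\rho=\rho_b$ is proportional to $\exp(2\int_0^xb)$, so that $\rho'=2b\rho$.
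We write $F$ for the invariant distribution function, $\mu(f)=\int f\rho$, and $\P=\P_b$, $\E=\E_b$.
Norms $\|\cdot\|_p$ refer to Lebesgue measure on $\R$.

\paragraph{The estimators}
For a kernel $K$, let $K_h=h^{-1}K(\cdot/h)$. The functions $\rho$ and $\rho'/2$ are estimated by
\[
\rho_h(x):=\frac1t\int_0^tK_h(x-X_s)\d s,\qquad \orho_h(x):=\frac1t\int_0^tK_h(x-X_s)\d X_s .
\]
With $\rho_g^+=\max\{\rho_g,0\}$, the drift is estimated by
\begin{equation}\label{eq:drift}
b_{h,g}:=\frac{\orho_h}{\rho_g^++\delta_t},\qquad \delta_t:=\sqrt{\frac{\log t}{t}}\,\exp\big(\sqrt{\log t}\big).
\end{equation}

\paragraph{Deviation bounds and density estimation}
Section \ref{sec:pre} derives tail bounds at a single point from the martingale representation of local time, and then applies \eqref{eq:cross}.
This is all the probability needed for the rates.
Section \ref{sec:don} contains the Donsker theorem.
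We prove it by the classical moment method, so that the results of \citet{vv05} used in [AS] are not needed either.

\paragraph{Adaptive and simultaneous estimation}
The two main theorems are stated in Sections \ref{sec:adapt} and \ref{sec:sim} and proved in Appendix \ref{app:B}.
Both proofs take place on the same event of high probability.
In [AS], the simultaneous rule calls for a further exponential inequality, which compares the kernel estimator with local time.
We replace it by the identity $K_g*K_h=K_h*K_g$, a device borrowed from \citet{gl11}.

\section{Preliminaries}\label{sec:pre}
Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$.

\begin{definition}
For $\beta,\LL>0$, the H\"older ball $\Lambda(\beta,\LL)$ consists of the $f\colon\R\to\R$ whose derivatives of order $0,\dots,l=\lfloor\beta\rfloor$ are bounded by $\LL$ and satisfy $|f^{(l)}(x)-f^{(l)}(y)|\le\LL|x-y|^{\beta-l}$. Put
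\[
\Sigma(\beta,\LL)=\Sigma(\beta,\LL,\CC,A,\gamma):=\{b\in\Sigma(\CC,A,\gamma)\colon\rho_b\in\Lambda(\beta+1,\LL)\}.
\]
\end{definition}

Throughout, $b\in\Sigma(\beta,\LL)$, and for some $\alpha\ge\beta+1$ the kernel satisfies
\begin{equation}\label{eq:kernel}
K\text{ is Lipschitz},\quad \operatorname{supp}K\subseteq[-\tfrac12,\tfrac12],\quad \int K=1,\quad \int v^jK(v)\d v=0\ \ (1\le j\le\lfloor\alpha\rfloor).
\end{equation}
In [AS], $K$ is also symmetric and nonnegative. We drop these conditions, because a nonnegative kernel cannot have a vanishing second moment.
This is the reason for the positive part in \eqref{eq:drift}, which has no effect when $K\ge0$.
Taylor's formula gives $B=B(\beta,\LL,K)>0$ such that
\begin{equation}\label{eq:bias}
\|K_h*\rho-\rho\|_\infty\le Bh^{\beta+1},\qquad \tfrac12\|K_h*\rho'-\rho'\|_\infty\le Bh^\beta .
\end{equation}

We always take $t$ large. This requirement, and the constants in $\lesssim$ and $\asymp$, depend only on $\beta,\LL,\CC,A,\gamma,K$ and the tuning constants $\eta,C$ of Section \ref{sec:adapt}. In particular they are uniform in $b$.

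Let $\ell_t(x)$ be the local time of $X$ at $x$, divided by $t$. It is a continuous, compactly supported probability density, and $t^{-1}\int_0^tV(X_s)\d s=\int V\ell_t$ for bounded measurable $V$.
For these facts and the It\^o--Tanaka formula, see \citet[Section VI.1]{ry99}. Define
\[
Z_t(V):=\int V\,(\ell_t-\rho),\qquad G_t:=\sqrt t\,(\ell_t-\rho),\qquad
\Gamma(x,y):=2\rho(x)\,\frac{\1\{x\le y\}-F(y)}{\rho(y)} .
\]

\begin{lemma}\label{lem:green}
We have $\rho(x)\lesssim\e^{-2\gamma|x|}$ and $\|\rho\|_\infty\asymp1$. Moreover, $|\Gamma|\le\kappa$ on $\R^2$ for a constant $\kappa=\kappa(\LL,\CC,A,\gamma)$.
\end{lemma}
\begin{proof}
The function $b\sgn+\gamma$ is nonpositive outside $[-A,A]$ and at most $\CC(1+A)+\gamma$ inside. Hence there is $\kappa_0=\kappa_0(\CC,A,\gamma)$ with
\begin{equation}\label{eq:mono}
\rho(v)\le\kappa_0\,\e^{-2\gamma|v-u|}\rho(u)\qquad\text{if }0\le u\le v\text{ or }v\le u\le0 .
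\end{equation}
Taking $u=0$ gives the decay of $\rho$ and, after integration, $\gamma/\kappa_0\le\rho(0)\le\|\rho\|_\infty\le\LL$.

Let $y\ge0$. Integrating \eqref{eq:mono} gives $1-F(y)\le\kappa_0\rho(y)/(2\gamma)$, so $|\Gamma(x,y)|\le\LL\kappa_0/\gamma$ for $x\le y$.
For $x>y$, we have $|\Gamma(x,y)|\le2\rho(x)/\rho(y)\le2\kappa_0$. The case $y<0$ is symmetric.
\end{proof}

As a distribution in $y$, $\frac12\partial_y\Gamma(x,y)+b(y)\Gamma(x,y)$ equals the Dirac mass at $x$ minus the constant $\rho(x)$.
The It\^o--Tanaka formula for a primitive of $\Gamma(x,\cdot)$ therefore gives the known representation \citep[Proposition 1.11]{kut04}
\begin{equation}\label{eq:rep}
G_t(x)=\frac1{\sqrt t}\int_{X_0}^{X_t}\Gamma(x,y)\d y-N_t(x),\qquad N_t(x):=\frac1{\sqrt t}\int_0^t\Gamma(x,X_s)\d W_s .
\end{equation}

\begin{lemma}[Occupation averages]\label{lem:occ}
There is a constant $c_1$ such that $\E\exp(|G_t(x)|/c_1)\le c_1$ for all $x$ and all $t\ge1$. For bounded $V\in L^1(\R)$ and $z>0$,
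\[
\P\big(|Z_t(V)|>z\big)\ \le\ c_1\exp\Big(-\frac{z\sqrt t}{c_1\|V\|_1}\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:rep}, $|G_t(x)|\le\kappa|X_0|+\kappa|X_t|+|N_t(x)|$.
The quadratic variation of $N_t(x)$ is at most $\kappa^2$, so $\E\e^{\gamma|N_t(x)|/\kappa}\le2\e^{\gamma^2/2}$.
Also $\E\e^{\gamma|X_t|}=\E\e^{\gamma|X_0|}\lesssim1$ by Lemma \ref{lem:green}.
Convexity of the exponential gives $\E\exp(\gamma|G_t(x)|/(3\kappa))\lesssim1$, which is the first claim.

Next, $\sqrt t\,|Z_t(V)|/\|V\|_1$ is at most the average of $|G_t|$ under the probability density $|V|/\|V\|_1$.
By Jensen's inequality it obeys the same exponential moment bound. Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}[Level crossing]\label{lem:cross}
Let $(Y(x))_{x\in\R}$ have locally absolutely continuous paths that tend to $0$ at $-\infty$, and a jointly measurable derivative $Y'$. Then \eqref{eq:cross} holds for every $a>0$.
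\end{lemma}
\begin{proof}
If $|Y(x)|>a$, let $x_0$ be the last point before $x$ at which $|Y|=a$. Then
\[
|Y(x)|-a\ \le\ \int_{x_0}^x|Y'|\ \le\ \int_\R\1\{|Y|>a\}\,|Y'| .
\]
Take the supremum over $x$, then expectations, and apply the Cauchy--Schwarz inequality.
\end{proof}

We now turn to the estimators. We have $\rho_h=K_h*\ell_t$, and the It\^o--Tanaka formula for a primitive of $K_h(x-\cdot)$ gives
\[
\orho_h(x)=\tfrac12\rho_h'(x)+\frac1t\int_{X_0}^{X_t}K_h(x-y)\d y .
\]
The right-hand side is continuous and compactly supported in $x$, and we use it as our version of $\orho_h$. On every path,
\begin{equation}\label{eq:ito}
\|\orho_h-\tfrac12\rho_h'\|_\infty\le\|K\|_1/t,\qquad\text{and}\qquad \|\orho_h\|_\infty\lesssim t^2\quad\text{for }h\ge1/t .
\end{equation}
The stochastic errors and the relevant noise level are
\[
D_h:=\rho_h-K_h*\rho,\qquad \oD_h:=\orho_h-\tfrac12K_h*\rho',\qquad s(h):=\|K\|_2\sqrt{\frac{\|\rho\|_\infty\log t}{th}} .
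\]

\begin{proposition}[Sup-norm deviations]\label{prop:dev}
Uniformly in $(\log t)^2/t\le h\le t^{-1/(2\beta+2)}$,
\[
\P\big(\|\oD_h\|_\infty>8s(h)\big)\lesssim t^{-6},\qquad \P\big(\|D_h\|_\infty>2(\log t)^2/\sqrt t\big)\lesssim t^{-6}.
\]
\end{proposition}
\begin{proof}
Let $(Y,a)$ be either $(\oD_h,7s(h))$ or $(D_h,(\log t)^2/\sqrt t)$. We bound the two factors in \eqref{eq:cross}.

\medskip\noindent\textbf{Step 1: The tail at one point.} We claim that
\begin{equation}\label{eq:point}
\P(|Y(x)|>a)\lesssim t^{-18}\qquad\text{for }|x|\le(\log t)^2 .
\end{equation}
For $D_h(x)=Z_t(K_h(x-\cdot))$, this is immediate from Lemma \ref{lem:occ}.
For $\oD_h$, let $f=\pm K_h(x-\cdot)$ and $\theta=6\log t/(t\,s(h))$, and put
\[
U:=\theta\int_0^tf(X_s)\d W_s-\frac{\theta^2}2\int_0^tf^2(X_s)\d s,\qquad V:=bf+\frac\theta2f^2 .
\]
Since $b\rho=\rho'/2$,
\[
\pm\oD_h(x)\ =\ \frac1t\int_0^tf(X_s)\d W_s+Z_t(bf)\ =\ \frac{U}{\theta t}+\frac\theta2\mu(f^2)+Z_t(V).
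\]
We treat the three terms in turn.
\begin{itemize}
\item As $\E\e^U\le1$, we have $U\le18\log t$, that is $U/(\theta t)\le3s(h)$, except with probability at most $t^{-18}$.
\item We have $\frac\theta2\mu(f^2)\le\frac\theta2\|\rho\|_\infty\|f\|_2^2=3s(h)$.
\item We have $\|V\|_1\le\CC(2+|x|)\|K\|_1+3s(h)/\|\rho\|_\infty\lesssim(\log t)^2$, whereas $s(h)\sqrt t\gtrsim h^{-1/2}$ grows at least like a positive power of $t$. By Lemma \ref{lem:occ}, $\P(|Z_t(V)|>s(h))\lesssim t^{-18}$.
\end{itemize}
This proves \eqref{eq:point}.

\medskip\noindent\textbf{Step 2: A crude bound on the derivative.}
Let $\varphi_x=K_h'(x-\cdot)$, where $K'$ is a bounded Borel version of the derivative. Then $|\varphi_x|\lesssim t^2\1_{[x-1,x+1]}$.
The Fubini theorem for stochastic integrals with bounded integrands \citep[Theorem IV.64]{pro04} shows that $D_h$ and $\oD_h$ are primitives of
\[
D_h'(x)=Z_t(\varphi_x),\qquad \oD_h'(x)=Z_t(b\varphi_x)+\frac1t\int_0^t\varphi_x(X_s)\d W_s .
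\]
(It gives this almost surely on each fixed interval, and continuity extends it to all intervals at once.)
By Jensen's inequality and stationarity, $\E[Z_t(u)^2]\le\mu(u^2)$ for bounded $u$. The It\^o isometry and Lemma \ref{lem:green} now give
\[
\E\big[Y'(x)^2\big]\ \lesssim\ \mu\big((1+b^2)\varphi_x^2\big)\ \lesssim\ t^4\e^{-\gamma|x|},\qquad x\in\R .
\]

\medskip\noindent\textbf{Step 3: The supremum.}
The paths of $Y$ vanish at infinity, since $\rho$ and $\rho'=2b\rho$ do. Splitting the integral in \eqref{eq:cross} at $|x|=(\log t)^2$, we obtain
\[
\E\big[(\|Y\|_\infty-a)_+\big]\ \lesssim\ t^2\big(t^{-9}+\e^{-\gamma(\log t)^2/2}\big)\ \lesssim\ t^{-7}.
\]
Thus $\P(\|Y\|_\infty>a+1/t)\lesssim t^{-6}$. Both claims follow, as $1/t\le\min\{s(h),(\log t)^2/\sqrt t\}$.
\end{proof}

\section{A Donsker theorem for the kernel density estimator}\label{sec:don}
Let $\H$ be the centred Gaussian process with
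\begin{equation}\label{eq:cov}
\E[\H(x)\H(x')]\ =\ \int\Gamma(x,y)\Gamma(x',y)\rho(y)\d y .
\end{equation}
This is the limit process of [AS]. Write $C_0(\R)$ for the space of continuous functions vanishing at infinity, with the sup-norm.
Lemma \ref{lem:lt} in Appendix \ref{app:A} shows that $G_t\Rightarrow\H$ in $C_0(\R)$. The kernel estimator inherits this limit.

\begin{proposition}\label{prop:don}
If $h=h_t>0$ is deterministic and $\sqrt t\,h^{\beta+1}\to0$, then $\sqrt t(\rho_h-\rho)\Rightarrow\H$ in $\ell^\infty(\R)$.
\end{proposition}
\begin{proof}
Since $\sqrt t\,D_h=K_h*G_t$, the bias bound \eqref{eq:bias} gives
\[
\|\sqrt t(\rho_h-\rho)-G_t\|_\infty\ \le\ \|K\|_1\sup_{|x-x'|\le h}|G_t(x)-G_t(x')|+B\sqrt t\,h^{\beta+1}.
\]
The right-hand side tends to zero in probability, because $G_t$ converges weakly in $C_0(\R)$ and compact subsets of $C_0(\R)$ are uniformly equicontinuous.
\end{proof}

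\section{Rate-optimal adaptive drift estimation in sup-norm}\label{sec:adapt}
The target rate and the variance proxy of [AS] are
\[
r_t:=\Big(\frac{\log t}{t}\Big)^{\frac{\beta}{2\beta+1}},\qquad \overline\sigma^2(h):=\frac{(\log(t/h))^3}{t}+\frac{\log(t/h)}{th}.
\]
The bandwidth is selected in two steps.

\paragraph{1.)} Fix $\eta>1$ and $C\ge400\|K\|_2^2$, and set
\[
\HH:=\big\{\eta^{-k}\colon k\in\mathbb N,\ \eta^{-k}>(\log t)^2/t\big\},\qquad h_{\min}:=\min\HH,\qquad \widetilde M:=C\|\rho_{t^{-1/2}}\|_\infty .
\]

\paragraph{2.)} Let $\widetilde h$ be the largest $h\in\HH$ that satisfies, with $M=\widetilde M$,
\begin{equation}\label{eq:test1}
\|\orho_h-\orho_g\|_\infty\le\sqrt M\,\overline\sigma(g)\qquad\text{for all }g\in\HH,\ g<h .
\end{equation}

The constant used in [AS] is $C=20\e^2(4\overline\eta_1+2\overline\eta_2)^2$, where $\overline\eta_1>0$ involves chaining and entropy constants and $\overline\eta_2\ge12\|K\|_2$.
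It exceeds $8\cdot10^4\,\|K\|_2^2$, so their procedure is covered.

\begin{theorem}\label{thm:est}
Let $\beta,\LL>0$ and let $K$ satisfy \eqref{eq:kernel} with $\alpha\ge\beta+1$. Then
\[
\sup_{b\in\Sigma(\beta,\LL)}\E_b\big\|\orho_{\widetilde h}-\tfrac12\rho_b'\big\|_\infty\lesssim r_t,\qquad
\sup_{b\in\Sigma(\beta,\LL)}\E_b\big\|(b_{\widetilde h,\,t^{-1/2}}-b)\,\rho_b^2\big\|_\infty\lesssim r_t .
\]
\end{theorem}

The rate cannot be improved. This is Theorem 14 in [AS]. It plays no part in the upper bounds, and we include a condensed form of their argument only for completeness.

\begin{theorem}\label{thm:low}
If $\Sigma(\beta,\LL/2,\CC/2,A,\gamma)\ne\emptyset$, then, with infima over all estimators $T$,
\begin{align*}
\liminf_{t\to\infty}\ \inf_T\sup_{b\in\Sigma(\beta,\LL)}r_t^{-1}\,\E_b\|T-\rho_b'\|_\infty&>0,\\
\liminf_{t\to\infty}\ \inf_T\sup_{b\in\Sigma(\beta,\LL)}r_t^{-1}\,\E_b\|(T-b)\rho_b^2\|_\infty&>0 .
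\end{align*}
\end{theorem}

\section{Simultaneous estimation of drift and density}\label{sec:sim}
The second rule of [AS] adds a test which keeps the density estimator close to $\rho_{h_{\min}}$.

\paragraph{1.)} Keep $\HH$ and $C$, and set $\widehat M:=C\|\rho_{h_{\min}}\|_\infty$.

\paragraph{2.)} Let $\widehat h$ be the largest $h\in\HH$ that satisfies \eqref{eq:test1} with $M=\widehat M$ and also
\begin{equation}\label{eq:test2}
\|\rho_h-\rho_{h_{\min}}\|_\infty\ \le\ \frac{\sqrt h\,(\log(1/h))^4}{\sqrt t\,\log t}.
\end{equation}

Both $\widetilde h$ and $\widehat h$ are well defined, since $h_{\min}$ passes all tests.

\begin{theorem}\label{thm:sim}
Under the assumptions of Theorem \ref{thm:est}, for every $b\in\Sigma(\beta,\LL)$,
\[
\sqrt t\,(\rho_{\widehat h}-\rho_b)\ \Longrightarrow\ \H\qquad\text{in }\ell^\infty(\R)\text{ under }\P_b .
\]
Moreover,
\[
\sup_{b\in\Sigma(\beta,\LL)}\E_b\big\|\orho_{\widehat h}-\tfrac12\rho_b'\big\|_\infty\lesssim r_t,\qquad
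\sup_{b\in\Sigma(\beta,\LL)}\E_b\big\|(b_{\widehat h,\widehat h}-b)\,\rho_b^2\big\|_\infty\lesssim r_t .
\]
\end{theorem}

\begin{remark}
A separate result of [AS] identifies $\H$ as the optimal limit in the sense of the convolution theorem. We neither use nor reprove it.
The inequalities of \citet{as18a} apply to general function classes, whereas our argument is specific to kernel estimators indexed by a real variable.
\end{remark}

\appendix

\section{Proof of the Donsker theorem for local time}\label{app:A}
The next result is known \citep{kut98,vv05}. The proof uses Kolmogorov's criterion in the following form \citep[Theorem I.2.1 and its proof]{ry99}.
If a continuous process $Y$ on a unit interval satisfies $\E|Y(x)-Y(x')|^4\le R|x-x'|^{3/2}$, then the fourth moment of its H\"older seminorm of order $1/10$ is at most a universal multiple of $R$.

\begin{lemma}\label{lem:lt}
As $t\to\infty$, $G_t\Rightarrow\H$ in $C_0(\R)$.
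\end{lemma}
\begin{proof}
The first term on the right of \eqref{eq:rep} lies in $C_0(\R)$ by dominated convergence. Its norm is at most $\kappa|X_t-X_0|/\sqrt t$, which tends to zero in probability.
Thus \eqref{eq:rep} provides a version of $N_t$ in $C_0(\R)$, and since $\H$ is symmetric, it suffices to show that $N_t\Rightarrow\H$.

\medskip\noindent\textbf{Step 1: Marginals.}
A linear combination of values of $N_t$ has the form $S_t=t^{-1/2}\int_0^tu(X_s)\d W_s$ with $u$ bounded.
Its quadratic variation $q_t$ is bounded and tends to $\mu(u^2)$ by the ergodic theorem.
From $\E\exp(\mathrm iS_t+q_t/2)=1$ we get $\E\e^{\mathrm iS_t}\to\e^{-\mu(u^2)/2}$, in agreement with \eqref{eq:cov}.

\medskip\noindent\textbf{Step 2: Tightness.}
Let $k\in\mathbb Z$ and $k\le x<x'\le k+1$. The function $\Gamma(\cdot,y)$ jumps by $-2$ at $y$ and has derivative $2b\,\Gamma(\cdot,y)$ elsewhere. Hence
\[
|\Gamma(x,y)-\Gamma(x',y)|\ \lesssim\ \1_{[x,x')}(y)+(1+|k|)\,|x-x'| .
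\]
Lemma \ref{lem:occ} gives $\sup_y\E[\ell_t(y)^2]\lesssim1$. By the Burkholder--Davis--Gundy inequality,
\[
\E|N_t(x)-N_t(x')|^4\ \lesssim\ \E\Big(\int_x^{x'}\ell_t\Big)^2+(1+|k|)^4|x-x'|^4\ \lesssim\ (1+|k|)^4|x-x'|^2 .
\]
The same inequality, the bound $|\Gamma|\le\kappa$ and the identity $\int|\1\{x\le y\}-F(y)|\d y=\E|X_0-x|$ give, for all $x\in[k,k+1]$,
\[
\E|N_t(x)|^4\ \lesssim\ \mu(|\Gamma(x,\cdot)|)\ =\ 2\rho(x)\,\E|X_0-x|\ \lesssim\ (1+|k|)\,\e^{-2\gamma|k|}.
\]
The second bound also controls the increment. Taking the geometric mean of the two with weights $3/4$ and $1/4$ yields
\[
\E|N_t(x)-N_t(x')|^4\ \lesssim\ \e^{-\gamma|k|/3}\,|x-x'|^{3/2}.
\]
Let $\|\cdot\|_{(k)}$ be the sup-norm plus the H\"older seminorm of order $1/10$ on $[k,k+1]$.
Kolmogorov's criterion and the bound on $\E|N_t(k)|^4$ give $\E\|N_t\|_{(k)}^4\lesssim\e^{-\gamma|k|/3}$.
Therefore $\sum_k\e^{\gamma|k|/4}\|N_t\|_{(k)}^4$ has bounded expectation.
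The sublevel sets of this functional are relatively compact in $C_0(\R)$ by the Arzel\`a--Ascoli theorem, so $(N_t)$ is tight.
\end{proof}

\section{Proofs for the adaptive procedures}\label{app:B}
\subsection{Preliminaries}
Let $h_*$ be the largest $h\in\HH$ with $Bh^\beta\le s(h)$. Since $\|\rho\|_\infty\asymp1$,
\[
h_*\asymp(\log t/t)^{1/(2\beta+1)},\qquad s(h_*)\asymp\overline\sigma(h_*)\asymp r_t .
\]
In particular, $h_*\le t^{-1/(2\beta+2)}$. Let $\Omega_t$ be the event on which
\begin{align}
\|\oD_h\|_\infty&\le8s(h)&&\text{for all }h\in\HH\text{ with }h\le h_*,\label{eq:good1}\\
\|\rho_h-\rho\|_\infty&\le\delta_t/2&&\text{for }h=t^{-1/2}\text{ and }h=h_{\min}.\label{eq:good2}
\end{align}
For the two bandwidths in \eqref{eq:good2}, the bias is at most $B/\sqrt t$. Also $(\log t)^2/\sqrt t=o(\delta_t)$, and $\HH$ has $O(\log t)$ elements.
Proposition \ref{prop:dev} and a union bound therefore give $\P(\Omega_t^c)\lesssim t^{-5}$.

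The following lemma is Lepski's argument, combined with the decomposition of the ratio used in [AS].

\begin{lemma}\label{lem:lep}
Let $M$ be $\widetilde M$ or $\widehat M$.
\begin{enumerate}
\item[\textup{(a)}] On $\Omega_t$, the bandwidth $h_*$ satisfies \eqref{eq:test1}.
\item[\textup{(b)}] Let $h\in\HH$ and $g>0$ be random bandwidths. Suppose that on $\Omega_t$, $h$ satisfies \eqref{eq:test1}, $h\ge h_*$ and $\|\rho_g-\rho\|_\infty\le\delta_t$. Then
\[
\E\|\orho_h-\tfrac12\rho'\|_\infty\lesssim r_t,\qquad \E\|(b_{h,g}-b)\rho^2\|_\infty\lesssim r_t .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) On $\Omega_t$, \eqref{eq:good2} gives $0.81\,C\|\rho\|_\infty\le M\lesssim1$.
Since $C\ge400\|K\|_2^2$ and $\overline\sigma^2(g)\ge\log t/(tg)$, it follows that $\sqrt M\,\overline\sigma(g)\ge18s(g)$ for $g\in\HH$.
By \eqref{eq:bias} and \eqref{eq:good1},
\begin{equation}\label{eq:nine}
\|\orho_g-\tfrac12\rho'\|_\infty\le9s(g)\qquad\text{for }g\in\HH,\ g\le h_* .
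\end{equation}
For these $g$, we conclude that $\|\orho_{h_*}-\orho_g\|_\infty\le18s(g)\le\sqrt M\,\overline\sigma(g)$.

(b) On $\Omega_t$, \eqref{eq:test1} and \eqref{eq:nine} give
\[
\|\orho_h-\tfrac12\rho'\|_\infty\ \le\ \sqrt M\,\overline\sigma(h_*)+9s(h_*)\ \lesssim\ r_t .
\]
On the same event, the denominator $q=\rho_g^++\delta_t$ satisfies $\rho\le q\le\rho+2\delta_t$. Hence
\[
(b_{h,g}-b)\rho^2\ =\ \frac\rho q\Big(\rho\,\big(\orho_h-\tfrac12\rho'\big)+\tfrac12\rho'\,(\rho-q)\Big)
\]
is bounded in absolute value by $\LL\|\orho_h-\frac12\rho'\|_\infty+\LL\delta_t\lesssim r_t$.

On $\Omega_t^c$, both losses are $\lesssim t^{5/2}$, by \eqref{eq:ito} and because $q\ge t^{-1/2}$.
This event therefore contributes $\lesssim t^{-5/2}\le r_t$ to the risks.
\end{proof}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm:est}]
Lemma \ref{lem:lep}(a) shows that $\widetilde h\ge h_*$ on $\Omega_t$. In view of \eqref{eq:good2}, part (b) applies with $h=\widetilde h$ and $g=t^{-1/2}$.
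\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sim}]
The function $\sqrt h\,(\log(1/h))^4$ is bounded on $(0,1]$. So \eqref{eq:test2} gives, on every path,
\begin{equation}\label{eq:close}
\|\rho_{\widehat h}-\rho_{h_{\min}}\|_\infty\ \lesssim\ \frac1{\sqrt t\,\log t}.
\end{equation}
As $h_{\min}\le\eta(\log t)^2/t$, Proposition \ref{prop:don} applies to $h_{\min}$, and the weak convergence follows.

By \eqref{eq:close} and \eqref{eq:good2}, we also have $\|\rho_{\widehat h}-\rho\|_\infty\le\delta_t$ on $\Omega_t$.
The risk bounds thus follow from Lemma \ref{lem:lep} with $h=g=\widehat h$, once we know that $h_*$ passes the test \eqref{eq:test2} on $\Omega_t$.

On $\Omega_t$, \eqref{eq:ito} and \eqref{eq:good1} give $\|D_h'\|_\infty\lesssim s(h)$ for all $h\in\HH$ with $h\le h_*$.
Let $g=h/\eta$ and $h\le h_*$ be neighbours in $\HH$. Because $D_h=K_h*(\ell_t-\rho)$, we have $K_g*D_h=K_h*D_g$.
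Using $\|K_g*u-u\|_\infty\le g\|K\|_1\|u'\|_\infty$, we obtain
\begin{align*}
\|D_h-D_g\|_\infty\ &\le\ \|D_h-K_g*D_h\|_\infty+\|K_h*D_g-D_g\|_\infty\\
&\lesssim\ g\,s(h)+h\,s(g)\ \lesssim\ \sqrt{\frac{h\log t}{t}} .
\end{align*}
Sum this geometric series from $h_{\min}$ to $h_*$ and add the two biases, each of which is at most $Bh_*^{\beta+1}\le h_*s(h_*)$. The result is
\[
\|\rho_{h_*}-\rho_{h_{\min}}\|_\infty\ \lesssim\ \sqrt{\frac{h_*\log t}{t}} .
\]
At $h=h_*$, the right-hand side of \eqref{eq:test2} has the larger order $\sqrt{h_*/t}\,(\log t)^3$. So $h_*$ passes the test.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We use Theorem 2.5 of \citet{tsy09}. Suppose that parameters $\vartheta_0,\dots,\vartheta_m$, $m\ge2$, are $2\psi$-separated in a semi-distance, and that their laws satisfy $\mathrm{KL}(\P_j,\P_0)\le\frac1{10}\log m$ for all $j$.
Then every estimator has an error of at least $\psi$, under some $\P_j$, with probability at least a positive universal constant.

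Fix $b_0\in\Sigma(\beta,\LL/2,\CC/2,A,\gamma)$ with invariant density $p_0$.
Fix an odd smooth $Q\in\Lambda(\beta+1,\LL/2)$, supported in $(-\frac12,\frac12)$, with $Q'(0)\ne0$. Constants may now depend on $b_0$ and $Q$.
For $v>0$, let $h=v(\log t/t)^{1/(2\beta+1)}$ and $m=\lfloor A/h\rfloor-1$, and set
\[
p_j:=p_0+h^{\beta+1}Q(\cdot/h-j),\qquad b_j:=\frac{p_j'}{2p_j},\qquad 1\le j\le m .
\]
The perturbations are supported in disjoint subintervals of $(0,A)$ of length $h$, and $p_0$ is bounded below on $[0,A]$.
For large $t$, therefore, $p_j$ is a positive density in $\Lambda(\beta+1,\LL)$, $b_j$ is locally Lipschitz, and $b_j-b_0$ is $O(h^\beta)$ on the $j$th interval and zero elsewhere.
Thus $b_j\in\Sigma(\beta,\LL)$, with invariant density $p_j$. By Girsanov's theorem,
\[
\mathrm{KL}(\P_{b_j},\P_{b_0})\ =\ \int p_j\log\frac{p_j}{p_0}+\frac t2\int(b_j-b_0)^2p_j\ \lesssim\ 1+v^{2\beta+1}\log t ,
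\]
with a constant independent of $v$. Since $\log m\sim\log t/(2\beta+1)$, the divergence condition holds for small $v$ and large $t$.

For $j\ge1$ and $k\ne j$, we have $p_j(jh)=p_k(jh)$ and $p_j'(jh)-p_k'(jh)=h^\beta Q'(0)$.
So both families $(p_j')$ and $(b_j)$ are separated by a multiple of $r_t$ in the sup-norm over $[0,A]$.
On this interval the weights $p_j^2$ are uniformly bounded below. Both lower bounds follow.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Aeckerle-Willems and Strauch(2018a)]{as18a}
C.~Aeckerle-Willems and C.~Strauch (2018a). Concentration of scalar ergodic diffusions and some statistical implications. arXiv:1807.11331.

\bibitem[Aeckerle-Willems and Strauch(2018b)]{as18b}
C.~Aeckerle-Willems and C.~Strauch (2018b). Sup-norm adaptive simultaneous drift estimation for ergodic diffusions. arXiv:1808.10660.

\bibitem[Aeckerle-Willems and Strauch(2022)]{as22}
C.~Aeckerle-Willems and C.~Strauch (2022). Sup-norm adaptive drift estimation for multivariate nonreversible diffusions. \emph{Ann. Statist.} 50(6), doi:10.1214/22-AOS2237.

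\bibitem[Aza\"is and Wschebor(2009)]{aw09}
J.-M.~Aza\"is and M.~Wschebor (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.

\bibitem[Dalalyan(2005)]{dal05}
A.~Dalalyan (2005). Sharp adaptive estimation of the drift function for ergodic diffusions. \emph{Ann. Statist.} 33, 2507--2528.

\bibitem[Dexheimer(2023)]{dex23}
N.~Dexheimer (2023). Adaptive nonparametric drift estimation for multivariate jump diffusions under sup-norm risk. arXiv:2309.17306.

\bibitem[Gin\'e and Nickl(2009)]{gn09}
E.~Gin\'e and R.~Nickl (2009). An exponential inequality for the distribution function of the kernel density estimator, with applications to adaptive estimation. \emph{Probab. Theory Related Fields} 143, 569--596.

\bibitem[Goldenshluger and Lepski(2011)]{gl11}
A.~Goldenshluger and O.~Lepski (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39, 1608--1632.

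\bibitem[Kutoyants(1998)]{kut98}
Yu.~A.~Kutoyants (1998). Efficient density estimation for ergodic diffusion processes. \emph{Stat. Inference Stoch. Process.} 1, 131--155.

\bibitem[Kutoyants(2004)]{kut04}
Yu.~A.~Kutoyants (2004). \emph{Statistical Inference for Ergodic Diffusion Processes}. Springer.

\bibitem[Lepski(1990)]{lep90}
O.~V.~Lepski (1990). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.} 35, 454--466.

\bibitem[Protter(2004)]{pro04}
P.~Protter (2004). \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer.

\bibitem[Revuz and Yor(1999)]{ry99}
D.~Revuz and M.~Yor (1999). \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer.

\bibitem[Spokoiny(2000)]{spok00}
V.~Spokoiny (2000). Adaptive drift estimation for nonparametric diffusion model. \emph{Ann. Statist.} 28, 815--836.

\bibitem[Tsybakov(2009)]{tsy09}
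A.~B.~Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[van der Vaart and van Zanten(2005)]{vv05}
A.~van der Vaart and H.~van Zanten (2005). Donsker theorems for diffusions: necessary and sufficient conditions. \emph{Ann. Probab.} 33, 1422--1451.
\end{thebibliography}

\end{document}
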